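\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\maj}{Maj}
\DeclareMathOperator{\wt}{wt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\renewcommand{\O}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Hull exponents for Coxeter groups}
\author{Claude}
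\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hull Conjecture of Gaetz and Gao, which extends Sidorenko's inequality for linear extensions of posets, asserts that $|\conv(u,v,w)| \leq |\conv(u,v)| \cdot |\conv(v,w)|$ in every Coxeter group. By measuring convex sets as volumes of alcoved polytopes, we show that the conjecture is false, and that the associated hull metric need not be a metric.

We then determine, for every Coxeter group of finite rank, the power to which the right-hand side must be raised for the inequality to hold up to a constant. This power exceeds $1$ exactly when there is an irreducible affine parabolic subgroup of rank at least four, and it can be arbitrarily large. Finally, we prove that the conjectured bound does hold in every such group, with no constant and no power, for the linear convex hull of the two intervals in the Tits cone.
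\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sidorenko's inequality}

Let $P$ and $\overline{P}$ be partial orders on the same $n$ elements such that each pair of distinct elements is comparable in exactly one of them. Sidorenko \cite{Sid} proved that their numbers of linear extensions satisfy
\begin{equation}
\label{eq:sidorenko}
e(P) \, e(\overline{P}) \geq n!.
\end{equation}
Bollob\'as, Brightwell, and Sidorenko \cite{BBS} derived this from a known case of Mahler's inequality, and injective proofs appear in \cite{CPP,GG-hull}.

\subsection{The Hull Conjecture}

Let $(W,S)$ be a Coxeter system; its rank $|S|$ is always assumed to be finite. A subset of $W$ is \emph{convex} if it contains every shortest path in the Cayley graph between two of its elements, and $\conv(U)$ denotes the smallest convex set containing $U$. The nonempty convex subsets of $S_n$ are the sets of linear extensions of posets. In their work on the $1/3$-$2/3$ Conjecture, Gaetz and Gao \cite{GG-balance} used this dictionary to carry questions about posets to other Coxeter groups. They later did the same for (\ref{eq:sidorenko}).

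\begin{conj}[The Hull Conjecture {\cite[Conjecture 1.2]{GG-hull}}]
\label{conj:hull}
For all elements $u,v,w$ of any Coxeter group,
\begin{equation}
\label{eq:strong}
|\conv(u,v,w)| \leq |\conv(u,v)| \cdot |\conv(v,w)|.
\end{equation}
\end{conj}

A group satisfying (\ref{eq:strong}) has the \emph{strong hull property}. The weaker \emph{hull property} is the same inequality with $|\conv(u,w)|$ on the left, and says that $\log |\conv(-,-)|$ is a metric on $W$. Inequality (\ref{eq:sidorenko}) is the case in which $u$ and $w$ are opposite elements of $S_n$.

Conjecture~\ref{conj:hull} was proved in \cite{GG-hull} for types $A$ and $B$ and for right-angled groups, and was checked there by computer for $G_2$, $H_3$, $D_4$, and $F_4$. Liu \cite{Liu} proved it for the irreducible affine groups of rank three. Most recently, Gaetz and Gao \cite{GG-separable} proved it in every finite Coxeter group for those triples with $\conv(u,w)=W$. Nevertheless, even the weaker form fails.

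\begin{theorem}
\label{thm:counterexample}
For each $n \geq 1$, the Coxeter group of type $\widetilde{A}_3$ has elements $u,v,w$ with
\[
|\conv(u,v)|=12n, \quad |\conv(v,w)|=6n, \quad |\conv(u,w)|=6n(n+1)(n+2).
\]
These violate the hull property when $n \geq 9$. Thus Conjecture~\ref{conj:hull} is false.
\end{theorem}

The method comes from \cite{GG-balance}, where a convex set is replaced by a convex union of alcoves, so that counting becomes a matter of volume. We apply it in affine Weyl groups, where these polytopes can be long and thin.

\subsection{Hull exponents for Coxeter groups}

Our main result measures the failure of the conjecture in every Coxeter group. A \emph{flat} of a finite root system $\Psi$ is an intersection of root hyperplanes, the whole space included. Writing $X \vee Y$ for the smallest flat containing $X$ and $Y$, put
\[
\kappa(\Psi)=\max_{X,Y} \frac{\dim (X \vee Y)}{\dim X+\dim Y},
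\]
where $X$ and $Y$ range over flats, not both zero. Taking $Y=0$ gives $\kappa(\Psi) \geq 1$.

\begin{defin}
The \emph{hull exponent} $\kappa(W)$ is the largest value of $\kappa(\Psi)$ over the irreducible $\Psi$ whose affine Weyl group is a standard parabolic subgroup of $W$. If there is no such $\Psi$, we set $\kappa(W)=1$.
\end{defin}

\begin{theorem}
\label{thm:exponent}
For every Coxeter group $W$ there is a constant $C$ such that
\[
|\conv(u,v,w)| \leq C \big( |\conv(u,v)| \cdot |\conv(v,w)| \big)^{\kappa(W)}
\]
for all $u,v,w \in W$. If $W$ is infinite, this is false for every smaller exponent, even with $|\conv(u,w)|$ on the left. Moreover $\kappa(W) \geq \frac{3}{2}$ if $W$ has an irreducible affine standard parabolic subgroup of rank at least four, and $\kappa(W)=1$ otherwise.
\end{theorem}

One can therefore read from the Coxeter diagram whether Conjecture~\ref{conj:hull} holds up to a constant. Since the conjecture holds for $\widetilde{A}_1$ \cite{GG-hull} and in affine rank three \cite{Liu}, we also obtain an exact classification in affine type.

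\begin{cor}
For an irreducible affine Coxeter group, the hull property and the strong hull property are each equivalent to having rank at most three.
\end{cor}

The conjecture can also be repaired by changing the hull in place of the bound. Let $\Omega$ be the open fundamental chamber of the Tits cone. For $U \subseteq W$, let $\cone(U)$ be the convex hull, in the ordinary linear sense, of $\bigcup_{x \in U} x\Omega$.

\begin{theorem}
\label{thm:linear}
Let $W$ be any Coxeter group, let $v,u_1,\ldots,u_m \in W$, and let $U=\bigcup_i \conv(v,u_i)$. Then for every $p \in \Omega$,
\[
|\{x \in W \mid xp \in \cone(U)\}| \leq \prod_{i=1}^m |\conv(v,u_i)|.
\]
\end{theorem}

Averaging over $p$, this says that the product bounds the volume of $\cone(U)$, measured in chambers. If $W$ is finite and $u_1\Omega=-u_2\Omega$, then $\cone(U)$ is the whole space. So Theorem~\ref{thm:linear} contains (\ref{eq:sidorenko}) and the case of the conjecture proved in \cite{GG-separable}, and it gives both a new proof.

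\begin{remark}
We do not decide whether one can take $C=1$ whenever $\kappa(W)=1$. In particular, (\ref{eq:strong}) remains open in types $D_n$ ($n \geq 5$), $E_6$, $E_7$, $E_8$, and $H_4$.
\end{remark}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:affine} proves Theorem~\ref{thm:counterexample} and the affine case of Theorem~\ref{thm:exponent}. Section~\ref{sec:general} reduces the general case to the affine one, using a theorem of Caprace on chains of roots. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear} by a rank argument in the nil Hecke ring, and Section~\ref{sec:examples} ends with examples and questions.

\section{Background on Coxeter groups and alcoves}
\label{sec:background}

Standard facts stated without a reference can be found in \cite{AB,BB,Hum}.

\subsection{Coxeter groups}

We use the Cayley graph with edges $\{x,xs\}$ for $s \in S$. Its metric $d(x,y)=\ell(x^{-1}y)$ is invariant under left multiplication. We write $\leq$ for Bruhat order and $\leq_R$ for right weak order, so that $\conv(\id,u)=[\id,u]_R$.

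Let $V$ be the real vector space with basis $\{\alpha_s\}_{s \in S}$ and $W$-invariant form $\langle \alpha_s,\alpha_t \rangle=-\cos(\pi/m_{st})$. Let $\Phi=\Phi^+ \sqcup -\Phi^+$ be the root system, and $s_\alpha$ the reflection in a root $\alpha$. The fundamental chamber is $\Omega=\{p \in V^* \mid p(\alpha_s)>0 \text{ for all } s\}$. Each root has a \emph{half-space}
\[
h_\alpha=\{x \in W \mid x^{-1}\alpha \in \Phi^+\},
\]
and the partition $W=h_\alpha \sqcup h_{-\alpha}$ is its \emph{wall}. The distance $d(x,y)$ counts the walls separating $x$ from $y$, and if the wall of $\alpha$ is one of them, then $d(x,s_\alpha y)<d(x,y)$.

\begin{theorem}[Tits \cite{Tits}]
\label{thm:tits}
For $U \subseteq W$, the set $\conv(U)$ is the intersection of the half-spaces containing $U$.
\end{theorem}

For $J \subseteq S$, the standard parabolic subgroup $W_J$ is convex. Its root system $\Phi_J$ consists of the roots supported on $J$, and only walls of $y\Phi_J$ separate elements of $yW_J$. Let $J^\perp$ be the set of $s \in S \setminus J$ commuting with all of $J$. A \emph{parabolic subgroup} is a conjugate of some $W_J$. The intersection of two parabolic subgroups is parabolic in each of them.

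\subsection{Affine Weyl groups and alcoved polytopes}
\label{sec:background-affine}

Let $\Psi$ be an irreducible finite crystallographic root system spanning a Euclidean space $E$ of dimension $r$. The reflections in the hyperplanes $\langle q,\alpha \rangle=k$, for $\alpha \in \Psi$ and $k \in \Z$, generate an irreducible affine Coxeter group of rank $r+1$. All of its proper parabolic subgroups are finite. We identify its walls with these hyperplanes and its elements with the \emph{alcoves} into which they cut $E$. Translation by a \emph{coweight}, that is, a vector pairing integrally with $\Psi$, permutes the alcoves.

Let $U$ be a finite nonempty set of alcoves. For $\alpha \in \Psi$, let $L_\alpha$ be the smallest closed interval with integer endpoints containing all values of $\langle -,\alpha \rangle$ on $U$, and let $m_\alpha(U)$ be its length. Equivalently, $m_\alpha(U)-1$ is the number of walls orthogonal to $\alpha$ which separate two members of $U$. By Theorem~\ref{thm:tits}, the closed alcoves of $\conv(U)$ tile the polytope
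\[
\O(U)=\{q \in E \mid \langle q,\alpha \rangle \in L_\alpha \text{ for all } \alpha \in \Psi\}.
\]
Hence $|\conv(U)|$ is the volume of $\O(U)$ divided by the volume of an alcove. These are the alcoved polytopes of Lam and Postnikov \cite{LP}. When all alcoves of $U$ have the origin as a vertex, they are the generalized order polytopes of \cite{GG-balance}.

Suppose now that $W$ is arbitrary and that $W_I$ is irreducible affine. The form on the span of $\Phi_I$ is positive semidefinite. Its radical is spanned by a vector $\delta_I$ with a positive coefficient on each $\alpha_s$, $s \in I$. Thus $\langle \delta_I,\alpha_s \rangle \leq 0$ for all $s \in S$, with equality exactly for $s \in I \cup I^\perp$. The roots in $\Phi_I$ can be viewed as affine functions on $E$, positive on their half-spaces, and $\delta_I$ is then a positive constant function.

The \emph{walls of} $G=yW_Iy^{-1}$ are the walls of the roots in $y\Phi_I$. They cut $W$ into classes which we call \emph{$G$-alcoves}. Each class contains exactly one element of $yW_I$, and this identifies the $G$-alcoves and the walls of $G$ with the alcoves and walls of $W_I$. For $U \subseteq W$, we write $\conv_G(U)$ for the convex hull of the $G$-alcoves meeting $U$.

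\section{The affine case}
\label{sec:affine}

In this section $W$ is the affine Weyl group of $\Psi$, and constants depend only on $\Psi$.

\subsection{A counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Take $E=\R^4/\R(1,1,1,1)$, with walls $q_i-q_j \in \Z$. Let $u$ be the alcove $q_1>q_2>q_3>q_4>q_1-1$, and let
\[
v=u+(2n,2n,0,0), \qquad w=v+(0,n,n,0)=u+(2n,3n,n,0).
\]
For $\nu \in \Z^4$, the polytope $\O(u,u+\nu)$ is defined by
\begin{equation}
\label{eq:A3}
\min(0,\nu_i-\nu_j) \leq q_i-q_j \leq \max(0,\nu_i-\nu_j)+1 \qquad (i<j).
\end{equation}
Each coordinate system $(a,b,c)$ below is unimodular, so that alcoves have volume $1/6$.

For $\nu=(2n,2n,0,0)$, let $(a,b,c)=(q_1-q_2,\,q_2-q_3,\,q_3-q_4)$. Then (\ref{eq:A3}) reduces to
\[
0 \leq a,c \leq 1, \qquad 0 \leq b \leq 2n+1-a-c.
\]
The volume is $2n$, so $|\conv(u,v)|=12n$.

For $\nu=(0,n,n,0)$, let $(a,b,c)=(q_2-q_3,\,q_3-q_4,\,1-q_1+q_4)$. We get the same inequalities with $n$ in place of $2n$. Since $\O(v,w)$ is a translate of this polytope, $|\conv(v,w)|=6n$.

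For $\nu=(2n,3n,n,0)$, let $(a,b,c)=(q_2-q_1,\,q_1-q_3,\,q_3-q_4)$. Now (\ref{eq:A3}) reduces to
\[
-1 \leq a \leq n, \qquad 0 \leq b,c \leq n+1, \qquad a+b \geq 0, \qquad b+c \leq 2n+1.
\]
This is a cube of side $n+1$ with two triangular prisms removed, each of volume $(n+1)/2$. The prisms are disjoint, because $b<1$ on one and $b>n$ on the other. The volume is therefore $(n+1)^3-(n+1)=n(n+1)(n+2)$.

Finally, $6n(n+1)(n+2)>72n^2$ for $n \geq 9$. At $n=9$ this reads $5940>108 \cdot 54=5832$.
\end{proof}

\subsection{The size of a convex hull}

In general, the volume of $\O(U)$ can be estimated by enclosing it in a parallelepiped. Define
\[
\bx(U)=\min_B \prod_{\beta \in B} m_\beta(U),
\]
where $B$ ranges over the bases of $E$ contained in $\Psi$.

\begin{lemma}
\label{lem:box}
There is a constant $C$ such that $|\conv(U)| \leq C \bx(U)$ for all finite nonempty $U$, and $\bx(u,v) \leq C |\conv(u,v)|$ for all $u,v$.
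\end{lemma}
\begin{proof}
The conditions $\langle q,\beta \rangle \in L_\beta$ for $\beta \in B$ define a parallelepiped containing $\O(U)$. Its volume is $\prod_\beta m_\beta(U)$ times a factor depending only on $B$. This proves the first bound.

For the second, let $p$ and $p'$ be the barycenters of $u$ and $v$. Choose a simple system $\gamma_1,\ldots,\gamma_r$ of $\Psi$ for which all $c_i=\langle p'-p,\gamma_i \rangle$ are nonnegative, and let $\omega_1,\ldots,\omega_r$ be the dual basis. A root pairs nonnegatively with every $\omega_i$ or nonpositively with every $\omega_i$. Its values on $p+\sum_i [0,c_i]\omega_i$ therefore lie between its values at $p$ and $p'$. The barycenter of an alcove is at a fixed positive distance from the nearest wall, so there is a constant $\eta>0$ with
\[
p+\sum_i [0,c_i+\eta]\omega_i \subseteq \O(u,v).
\]
Thus $|\conv(u,v)|$ is at least a constant times $\prod_i (c_i+\eta)$. Since $m_{\gamma_i}(u,v) \leq c_i+2$, the second bound follows.
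\end{proof}

For $t \geq 1$, let $X_t(U)$ be the flat on which all roots $\alpha$ with $m_\alpha(U) \leq t$ vanish.

\begin{lemma}
\label{lem:integral}
We have $\displaystyle \log \bx(U)=\int_1^\infty \dim X_t(U) \, \frac{dt}{t}$.
\end{lemma}
\begin{proof}
For any basis $B \subseteq \Psi$,
\[
\sum_{\beta \in B} \log m_\beta(U)=\int_1^\infty |\{\beta \in B \mid m_\beta(U)>t\}| \, \frac{dt}{t}.
\]
The roots with $m_\alpha(U) \leq t$ span a space of dimension $r-\dim X_t(U)$, so the cardinality in the integral is at least $\dim X_t(U)$. Equality holds for all $t$ when $B$ is chosen greedily, in increasing order of $m_\beta(U)$.
\end{proof}

\subsection{The hull exponent of an affine group}

\begin{prop}
\label{prop:affine}
There is a constant $C$ such that
\[
|\conv(u,v,w)| \leq C\big(|\conv(u,v)| \cdot |\conv(v,w)|\big)^{\kappa(\Psi)}
\]
for all $u,v,w$. No smaller exponent gives such a bound for $|\conv(u,w)|$.
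\end{prop}
\begin{proof}
Suppose that a root $\alpha$ vanishes on $X_t(U)$. Then $\alpha$ is a combination of linearly independent roots $\beta$ with $m_\beta(U) \leq t$, and the coefficients are bounded since $\Psi$ is finite. Hence $m_\alpha(U) \leq C_1t$ for a constant $C_1 \geq 1$. As $m_\alpha(u,v,w) \leq m_\alpha(u,v)+m_\alpha(v,w)$, a root vanishing on both $X_t(u,v)$ and $X_t(v,w)$ has $m_\alpha(u,v,w) \leq 2C_1t$. In other words,
\[
X_{2C_1t}(u,v,w) \subseteq X_t(u,v) \vee X_t(v,w).
\]
The right-hand side has dimension at most $\kappa(\Psi)(\dim X_t(u,v)+\dim X_t(v,w))$. Integrating and using Lemma~\ref{lem:integral}, we obtain
\[
\bx(u,v,w) \leq (2C_1)^r \big(\bx(u,v) \bx(v,w)\big)^{\kappa(\Psi)}.
\]
The upper bound now follows from Lemma~\ref{lem:box}.

Let $X$ and $Y$ attain the maximum defining $\kappa(\Psi)$. Flats are rational subspaces, so there are coweights $\lambda \in X$ and $\mu \in Y$ such that every root vanishing at $\lambda+\mu$ vanishes on both $X$ and $Y$. Fix an alcove $u$, and let $v=u+n\lambda$ and $w=v+n\mu$. For any coweight $\nu$ we have $m_\alpha(u,u+n\nu)=n|\langle \nu,\alpha \rangle|+1$. Therefore, as $n \to \infty$,
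\[
\bx(u,v)=O(n^{\dim X}), \quad \bx(v,w)=O(n^{\dim Y}), \quad \bx(u,w) \geq n^{\dim (X \vee Y)}.
\]
By Lemma~\ref{lem:box}, no smaller exponent is possible.
\end{proof}

The next argument is the classical construction of a M\"obius net in the projective plane.

\begin{lemma}
\label{lem:rank}
If $r \leq 2$ then $\kappa(\Psi)=1$, and if $r \geq 3$ then $\kappa(\Psi) \geq \frac{3}{2}$.
\end{lemma}
\begin{proof}
If $X$ or $Y$ is zero, the ratio defining $\kappa(\Psi)$ is $1$. Otherwise it is at most $r/2$. This settles the case $r \leq 2$.

For $r \geq 3$ it suffices to find two one-dimensional flats whose sum is not a flat. Suppose there are none. Choose simple roots $\gamma_1,\gamma_2,\gamma_3$ forming a path in the Dynkin diagram, so that $\gamma_1+\gamma_2$ and $\gamma_2+\gamma_3$ are roots. On the flat where all other simple roots vanish, use the coordinates
\[
(a,b,c)=(\langle q,\gamma_1 \rangle,\,-\langle q,\gamma_2 \rangle,\,\langle q,\gamma_3 \rangle).
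\]
The planes $a=0$, $b=0$, $c=0$, $a=b$, and $b=c$ are flats, and hence so are the lines through $(0,0,1)$, $(0,1,0)$, and $(1,1,0)$.

Assume that $(k,0,1)$ spans a flat. The plane spanned by $(k,0,1)$ and $(1,1,0)$ meets $b=c$ in the line through $(k+1,1,1)$. The plane spanned by $(k+1,1,1)$ and $(0,1,0)$ meets $b=0$ in the line through $(k+1,0,1)$. Both of these lines are then flats. By induction there are infinitely many flats, which is absurd.
\end{proof}

\section{The general case}
\label{sec:general}

We now prove Theorem~\ref{thm:exponent}. In this section $W$ is arbitrary, and constants and bounds depend only on $(W,S)$.

In a median graph, a vertex $x \in \conv(u,v,w)$ is determined by the medians of $u,v,x$ and of $v,w,x$, and this proves (\ref{eq:strong}); compare the right-angled case in \cite{GG-hull}. In other Coxeter groups medians exist only as vertices of the Niblo--Reeves cube complex \cite{NR}. We show that, apart from boundedly many walls, such a vertex differs from an element of $W$ only inside commuting affine parabolic subgroups. There Section~\ref{sec:affine} applies.

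\subsection{Majorities and profiles}

For $x_1,x_2,x_3 \in W$, the \emph{majority} $M=\maj(x_1,x_2,x_3)$ is the set of roots $\alpha$ such that $x_i \in h_\alpha$ for at least two indices $i$. It contains exactly one of each pair $\pm\alpha$, and the half-spaces of any two of its members meet. For $y \in W$, let
\[
\Delta(y,M)=\{\alpha \in M \mid y \notin h_\alpha\}.
\]
This set is finite, since each of its walls separates $y$ from some $x_i$.

\begin{lemma}
\label{lem:structure}
There is a finite set $F \subseteq \Phi^+$ with the following property. For every majority $M$, there are $y \in W$, a possibly empty set $J \subseteq S$ whose connected components are all affine, and a set $D \subseteq F \cap \Phi_{J^\perp}$, such that
\begin{equation}
\label{eq:profile}
\Delta(y,M) \setminus y\Phi_J=-yD.
\end{equation}
\end{lemma}

We postpone the proof to Section~\ref{sec:structure}. Caprace and M\"uhlherr \cite{CM} showed that $W$ acts cocompactly on the Niblo--Reeves complex exactly when it has no irreducible affine parabolic subgroup of rank at least three. Lemma~\ref{lem:structure} is a relative form of that phenomenon, in the spirit of Caprace's study of the complex \cite{Cap}. For the related coarse median geometry, see \cite{CCT}.

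The group $W_J$ fixes $D$ pointwise, and only walls of $y\Phi_J$ separate elements of $yW_J$. So (\ref{eq:profile}) remains true when $y$ is replaced by any element of $yW_J$. We call $\pp=(J,yW_J,D)$ a \emph{profile} of $M$. Let $\G(\pp)$ be the set of groups $yW_Iy^{-1}$, for $I$ a component of $J$. By (\ref{eq:profile}):
\begin{equation}
\label{eq:agree}
\text{majorities with a common profile $\pp$ differ only on walls of groups in $\G(\pp)$.}
\end{equation}

\subsection{Counting profiles}

We first show that an element which nearly satisfies the inequalities defining $\conv(u,v)$ is close to that set.

\begin{lemma}
\label{lem:folding}
For each finite $F' \subseteq \Phi$ there is a number $K$ with the following property. If $u,v,y \in W$ and the set $B(y)=\{\alpha \in \Phi \mid u,v \in h_\alpha,\ y \notin h_\alpha\}$ is contained in $yF'$, then $y$ is within distance $K$ of $\conv(u,v)$.
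\end{lemma}
\begin{proof}
Counting walls gives $2|B(y)|=d(u,y)+d(y,v)-d(u,v)$. If $B(y)$ is empty, then $y \in \conv(u,v)$. Otherwise take $\alpha=y\gamma \in B(y)$ with $\gamma \in F'$, and let $y'=s_\alpha y=ys_\gamma$. Then $y'$ is closer than $y$ to both $u$ and $v$, so $|B(y')|<|B(y)|$.

The distance $d(y,y')=\ell(s_\gamma)$ is bounded in terms of $F'$. A root of $B(y')$ either lies in $B(y)$ or has a wall separating $y$ from $y'$. Hence $B(y') \subseteq y'F''$ for a finite set $F''$ depending only on $F'$. After at most $|F'|$ such steps we arrive in $\conv(u,v)$.
\end{proof}

Let $\mathcal{P}(u,v)$ be the set of all profiles of the majorities $\maj(u,v,x)$, for $x \in W$. Give each the weight
\[
\wt_{u,v}(\pp)=\prod_{G \in \G(\pp)} |\conv_G(u,v)|.
\]

\begin{lemma}
\label{lem:weights}
There is a constant $C$ such that $\sum_{\pp \in \mathcal{P}(u,v)} \wt_{u,v}(\pp) \leq C|\conv(u,v)|$ for all $u,v \in W$.
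\end{lemma}
\begin{proof}
Let $\pp=(J,y_0W_J,D)$ be a profile of $M=\maj(u,v,x)$. The group $W_J$ is the direct product of its components. So exactly $\wt_{u,v}(\pp)$ elements $y \in y_0W_J$ have their $G$-alcove in $\conv_G(u,v)$ for every $G \in \G(\pp)$. For such $y$, the set $B(y)$ is disjoint from $y\Phi_J$ and contained in $\Delta(y,M)$. Therefore $B(y) \subseteq -yF$ by (\ref{eq:profile}).

By Lemma~\ref{lem:folding}, all these elements $y$ lie in a bounded neighborhood of $\conv(u,v)$, whose size is at most a constant times $|\conv(u,v)|$. A profile is determined by $y$, $J$, and $D$, so each $y$ is counted for at most $2^{|S|+|F|}$ profiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
The last assertion is Lemma~\ref{lem:rank}. If $\kappa(W)>1$, optimality follows from Proposition~\ref{prop:affine}, because standard parabolic subgroups are convex. If $\kappa(W)=1$ and $W$ is infinite, it follows by taking $v=u$ and $w$ far from $u$.

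We turn to the upper bound, writing $\kappa=\kappa(W)$. For each $x \in \conv(u,v,w)$, choose a profile of $\maj(u,v,x)$ and a profile of $\maj(v,w,x)$. We claim that a given pair $(\pp,\qq)$ is chosen for at most
\begin{equation}
\label{eq:fiber}
C\big(\wt_{u,v}(\pp)\wt_{v,w}(\qq)\big)^\kappa
\end{equation}
elements $x$, where $C$ is a constant.

Let $\G=\G(\pp) \cup \G(\qq)$, a set of at most $|S|$ groups. Call a wall \emph{shared} if it is a wall of two distinct members of $\G$. The intersection of two such groups is a proper parabolic subgroup of at least one of them, so it is a finite parabolic subgroup of $W$. Hence the number of shared walls is bounded. It is therefore enough to prove (\ref{eq:fiber}) for a nonempty set $\mathcal{X}$ of elements which have profiles $(\pp,\qq)$ and which all lie on the same side of each shared wall.

Call a wall \emph{active} if it separates two elements of $\mathcal{X}$. By Theorem~\ref{thm:tits}, an active wall separates $u$ from $v$ or separates $v$ from $w$. On a wall separating $u$ from $v$, the majority $\maj(u,v,x)$ selects the side containing $x$. So by (\ref{eq:agree}), an active wall separating $u$ from $v$ is a wall of a group in $\G(\pp)$. Likewise, an active wall separating $v$ from $w$ is a wall of a group in $\G(\qq)$. Writing $\mathcal{X}_G$ for the set of $G$-alcoves meeting $\mathcal{X}$, we conclude that
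\[
|\mathcal{X}| \leq \prod_{G \in \G} |\mathcal{X}_G|.
\]

If $G$ lies in both $\G(\pp)$ and $\G(\qq)$, then $\mathcal{X}_G \subseteq \conv_G(u,v,w)$, and Proposition~\ref{prop:affine} gives
\[
|\mathcal{X}_G| \leq C_1\big(|\conv_G(u,v)| \cdot |\conv_G(v,w)|\big)^\kappa.
\]
Suppose instead that $G$ lies only in $\G(\pp)$. An active wall of $G$ is not shared, so it is not a wall of any group in $\G(\qq)$. It must therefore separate $u$ from $v$. In the alcove geometry of $G$, this says that $m_\alpha(\mathcal{X}_G) \leq m_\alpha(u,v)$ for all $\alpha$. The two parts of Lemma~\ref{lem:box} then give
\[
|\mathcal{X}_G| \leq C_2 \bx(\mathcal{X}_G) \leq C_2\bx(u,v) \leq C_2^2\,|\conv_G(u,v)|.
\]
The case in which $G$ lies only in $\G(\qq)$ is symmetric. Multiplying these bounds proves (\ref{eq:fiber}).

Finally, since $\kappa \geq 1$, summing (\ref{eq:fiber}) over all pairs gives
\[
|\conv(u,v,w)| \leq C\Big(\sum_{\pp \in \mathcal{P}(u,v)} \wt_{u,v}(\pp)\Big)^\kappa \Big(\sum_{\qq \in \mathcal{P}(v,w)} \wt_{v,w}(\qq)\Big)^\kappa,
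\]
and Lemma~\ref{lem:weights} completes the proof.
\end{proof}

\subsection{Chains of roots}
\label{sec:structure}

It remains to prove Lemma~\ref{lem:structure}. Write $\alpha \prec \beta$ if $h_\alpha \subsetneq h_\beta$. Two walls \emph{cross} if each side of one meets each side of the other. We use the following known results.

\begin{theorem}
\label{thm:cited}
Let $(W,S)$ be a Coxeter system of finite rank.
\begin{itemize}
\item[(a)] \textup{(Brink--Howlett \cite{BH}; see \cite[\S 2]{Cap})} One of $h_\alpha,h_\beta$ contains the other if and only if $\langle \alpha,\beta \rangle \geq 1$.
\item[(b)] \textup{(Brink \cite{Brink})} The nonzero coefficients of a positive root are at least $1$.
\item[(c)] \textup{(Niblo--Reeves \cite{NR})} Sets of pairwise crossing walls have bounded size.
\item[(d)] \textup{(Brink--Howlett \cite{BH}, Fu \cite{Fu})} For each $n$, only finitely many $\beta \in \Phi^+$ have at most $n$ positive roots $\alpha \prec \beta$.
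\item[(e)] \textup{(Caprace \cite[\S 1.3]{Cap})} There is a nondecreasing sequence $r_k \to \infty$ such that, for every chain $\beta_0 \prec \cdots \prec \beta_k$ with $k>0$, either $\langle \beta_0,\beta_k \rangle \geq r_k$, or all $s_{\beta_i}$ lie in one irreducible affine parabolic subgroup.
\end{itemize}
\end{theorem}

For $n \geq 1$, let $F_n$ be the set of $\beta \in \Phi^+$ for which there is no chain $\beta_0 \prec \cdots \prec \beta_n=\beta$ of positive roots. This set is finite. Indeed, two incomparable positive roots below $\beta$ have crossing walls, since both half-spaces contain $\id$ and both complements contain $h_{-\beta}$. For $\beta \in F_n$, the poset of positive roots below $\beta$ thus has bounded chains and, by (c), bounded antichains. So it has bounded size, and (d) applies.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Choose $\epsilon>0$ such that the following hold whenever $W_I$ is irreducible affine.
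\begin{itemize}
\item[(i)] For each $\gamma \in \Phi$, the number $|\langle \delta_I,\gamma \rangle|$ is zero or at least $\epsilon$.
\item[(ii)] If $\alpha$ and $\alpha+c\delta_I$ lie in $\Phi_I$ and $\alpha \prec \alpha+c\delta_I$, then $c \geq \epsilon$.
\end{itemize}
Condition (i) can be met by Theorem~\ref{thm:cited}(b), because all $\langle \delta_I,\alpha_s \rangle$ are nonpositive. Condition (ii) can be met because parallel walls of an affine group are evenly spaced. Let $b$ be the largest sum of coefficients of a root in $F_1$. Fix $n$ with
\[
r_n \geq b \qquad \text{and} \qquad n\epsilon^2 \geq b+1,
\]
and let $F=F_n$.

Given $M$, choose $y$ to minimize $|\Delta(y,M)|$. After translating, we may assume that $y=\id$. Let
\[
N=-\Delta(\id,M)=\{\gamma \in \Phi^+ \mid -\gamma \in M\}.
\]
By minimality $N$ contains no simple root $\alpha_s$, since otherwise $y=s$ would do better. If $\alpha \prec \gamma$ with $\alpha \in \Phi^+$ and $\gamma \in N$, then $h_\alpha$ misses $h_{-\gamma}$, so $\alpha \notin M$ and $\alpha \in N$. Simple roots are minimal in $\Phi^+$, so a root of $N$ is comparable to no simple root. By Theorem~\ref{thm:cited}(a),
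\begin{equation}
\label{eq:small}
\langle \gamma,\alpha_s \rangle<1 \quad \text{and} \quad \langle \gamma,\alpha \rangle<b \qquad \text{for all } \gamma \in N,\ s \in S,\ \alpha \in F_1.
\end{equation}

Consider $\beta \in N \setminus F$, and a longest chain $\beta_0 \prec \cdots \prec \beta_k=\beta$ of positive roots. It lies in the finite set $N$, and we have $k \geq n$ and $\beta_0 \in F_1$. By (\ref{eq:small}), $\langle \beta_0,\beta \rangle<r_k$. Theorem~\ref{thm:cited}(e) then puts all the $\beta_i$ in $g\Phi_I$, for some $g \in W$ and some irreducible affine $W_I$. The form is positive semidefinite on the span of $g\Phi_I$ and $\langle \beta_i,\beta_{i+1} \rangle \geq 1$, so each $\beta_{i+1}-\beta_i$ is in its radical. By (ii),
\[
\beta=\beta_0+c \, g\delta_I \qquad \text{with } c \geq n\epsilon.
\]

We first show that $g$ can be taken to be $\id$. If $\langle g\delta_I,\alpha_s \rangle>0$ for some $s$, then (i) gives $\langle \beta,\alpha_s \rangle \geq -b+n\epsilon^2 \geq 1$, contrary to (\ref{eq:small}). So the functional $-\langle \delta_I,- \rangle$ and its image under $g$ both lie in the closed chamber $\overline{\Omega}$. By \cite[\S 5.13]{Hum}, $g$ lies in the subgroup generated by the simple reflections fixing this functional, which is $W_I \times W_{I^\perp}$. Hence $g\Phi_I=\Phi_I$ and $g\delta_I=\delta_I$.

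Next we show that
\begin{equation}
\label{eq:split}
N \subseteq \Phi_I \cup \Phi_{I^\perp}.
\end{equation}
Suppose that $\gamma \in N$ has $\langle \delta_I,\gamma \rangle<0$. By (i) and (\ref{eq:small}), $\langle \beta,\gamma \rangle<b-n\epsilon^2 \leq -1$, so one of $h_\beta$ and $h_{-\gamma}$ contains the other. Only $h_\beta$ contains $\id$, so $h_{-\gamma} \subseteq h_\beta$. But then $h_{-\gamma}$ and $h_{-\beta}$ are disjoint, although $-\gamma,-\beta \in M$. Therefore $\langle \delta_I,\gamma \rangle=0$ for every $\gamma \in N$. This means that $\gamma$ is supported on $I \cup I^\perp$, which proves (\ref{eq:split}).

Suppose that another root $\beta' \in N \setminus F$ leads in the same way to $\beta_0'$ and $I'$. The roots $\beta'$ and $\beta_0'$ lie in $N$ and are not orthogonal. By (\ref{eq:split}), they both lie in $\Phi_I$ or both lie in $\Phi_{I^\perp}$. Their difference has support $I'$, so $I' \subseteq I$ or $I' \subseteq I^\perp$. In the first case $I'=I$, since $W_{I'}$ is infinite.

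Let $J$ be the union of the sets $I$ obtained from all $\beta \in N \setminus F$. We have shown that these sets are the components of $J$, and that $N \setminus F \subseteq \Phi_J$. By (\ref{eq:split}), the set $D=N \setminus \Phi_J$ is contained in $F \cap \Phi_{J^\perp}$, as required.
\end{proof}

\section{An exact inequality for linear hulls}
\label{sec:linear}

We prove Theorem~\ref{thm:linear} by attaching a matrix of small rank to each interval and showing that the entrywise product of these matrices is triangular. This style of argument is familiar from the bounds of Haemers \cite{Hae} and Blokhuis \cite{Blo} on capacities of graphs and digraphs.

\subsection{A low-rank matrix supported on Bruhat order}

Let $\K$ be the field of fractions of the symmetric algebra of $V$. The twisted group algebra $\K \rtimes W$ has left $\K$-basis $W$ and multiplication $(fx)(f'x')=f\,x(f')\,xx'$. The elements $\partial_s=\alpha_s^{-1}(1-s)$ square to zero and satisfy the braid relations; see Kostant and Kumar \cite{KK}, and Dyer \cite{Dyer} for arbitrary Coxeter groups. Products along reduced words thus define elements $\partial_a$ for $a \in W$. We have $\partial_a\partial_b=\partial_{ab}$ if $\ell(ab)=\ell(a)+\ell(b)$, and $\partial_a\partial_b=0$ otherwise.

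Expanding the product shows that $\partial_a$ is a combination of elements $x \leq a$, with a nonzero coefficient on $a$. So the $\partial_a$ form a left $\K$-basis, and we may write
\[
x=\sum_{a \in W} \xi^a(x)\,\partial_a,
\]
where $\xi^a(x)=0$ unless $a \leq x$, and $\xi^a(a) \neq 0$. For Weyl groups the $\xi^a$ are, up to conventions, the equivariant Schubert classes \cite{Billey,KK}.

\begin{lemma}
\label{lem:matrix}
For each $u \in W$ there is a matrix $R_u \colon W \times W \to \K$, with nonzero diagonal entries and rank at most $|[\id,u]_R|$, such that $R_u(g,x)=0$ unless $gx^{-1}u \geq u$.
\end{lemma}
\begin{proof}
Let $R_u(g,x)=g^{-1}\big(\xi^u(gx^{-1}u)\big)$. Only the rank bound needs an argument. For $g,z \in W$ we have
\[
gz=\sum_b g(\xi^b(z))\,g\,\partial_b=\sum_{a,b} \xi^a(g)\,g(\xi^b(z))\,\partial_a\partial_b.
\]
Take the coefficient of $\partial_u$, set $z=x^{-1}u$, and apply $g^{-1}$. This gives
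\[
R_u(g,x)=\sum_{a \leq_R u} g^{-1}(\xi^a(g)) \cdot \xi^{a^{-1}u}(x^{-1}u).
\]
Each summand is a function of $g$ times a function of $x$.
\end{proof}

\begin{lemma}
\label{lem:prefix}
If $ku \geq u$ and $y \leq_R u$, then $ky \geq y$.
\end{lemma}
\begin{proof}
By induction we may assume that $y=us<u$ with $s \in S$. If $kus>ku$, then $kus>ku \geq u>us$. If $kus<ku$, then $kus \geq us$ by the lifting property of Bruhat order.
\end{proof}

\subsection{Triangularity}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
After translating, we may assume that $v=\id$, so that $U=\bigcup_i [\id,u_i]_R$.

The form on $V$ may be degenerate, so we first enlarge the space. Give $\widehat{V}=V \oplus V^*$ the form
\[
\langle (a,f),(a',f') \rangle=\langle a,a' \rangle+f(a')+f'(a).
\]
The reflections $q \mapsto q-2\langle q,\alpha_s \rangle\alpha_s$ define an action of $W$ on $\widehat{V}$, because $\alpha_s$ and $\alpha_t$ span a nondegenerate plane whenever $1<m_{st}<\infty$. The map $\widehat{V} \to V^*$ sending $q$ to $\langle q,- \rangle|_V$ is linear, surjective, and equivariant. We may therefore replace $\Omega$ and $\cone(U)$ by their preimages in $\widehat{V}$, and $p$ by any lift.

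Fix $\lambda \in \Omega$. If $\beta \in \Phi^+$ and $s_\beta y>y$, then $y^{-1}\beta \in \Phi^+$. So for every $q \in \Omega$,
\[
\langle yq-s_\beta yq,\lambda \rangle=2\langle q,y^{-1}\beta \rangle\langle \beta,\lambda \rangle>0.
\]
Thus $y \mapsto \langle yq,\lambda \rangle$ is strictly decreasing in Bruhat order.

Suppose that $k \neq \id$ satisfies $ku_i \geq u_i$ for all $i$. By Lemma~\ref{lem:prefix}, $ky>y$ for all $y \in U$. The linear function $z \mapsto \langle z-kz,\lambda \rangle$ is then positive on each chamber $y\Omega$ with $y \in U$, and hence on their convex hull:
\begin{equation}
\label{eq:decrease}
\langle kz,\lambda \rangle<\langle z,\lambda \rangle \qquad \text{for all } z \in \cone(U).
\end{equation}

Let $\mathcal{X}$ be any finite set of elements $x$ with $xp \in \cone(U)$, ordered by the value of $\langle xp,\lambda \rangle$ with ties broken arbitrarily. Consider the matrix
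\[
R(g,x)=\prod_{i=1}^m R_{u_i}(g,x), \qquad g,x \in \mathcal{X}.
\]
If $g \neq x$ and $R(g,x) \neq 0$, then (\ref{eq:decrease}) applies to $k=gx^{-1}$ and $z=xp$, giving $\langle gp,\lambda \rangle<\langle xp,\lambda \rangle$. So $R$ is triangular with nonzero diagonal, and has rank $|\mathcal{X}|$. The rank of an entrywise product is at most the product of the ranks. By Lemma~\ref{lem:matrix}, $|\mathcal{X}| \leq \prod_i |[\id,u_i]_R|$.
\end{proof}

\section{Some examples and questions}
\label{sec:examples}

\begin{ex}
Let $\Psi$ have type $A_{k^2-1}$ with $k \geq 2$, and arrange the $k^2$ coordinates in a square array. Let $X$ be the flat of vectors constant on rows, and $Y$ the flat of vectors constant on columns. Each has dimension $k-1$, and no root vanishes on both. Hence
\[
\kappa(\widetilde{A}_{k^2-1}) \geq \frac{k^2-1}{2(k-1)}=\frac{k+1}{2}.
\]
So no single exponent repairs Conjecture~\ref{conj:hull}, even if the constant may depend on $W$. For $k=2$ we have equality, since a root system of rank three has $\kappa(\Psi) \leq \frac{3}{2}$. The growth rate in Theorem~\ref{thm:counterexample} is thus the worst possible in $\widetilde{A}_3$.
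\end{ex}

\begin{ex}
By Theorem~\ref{thm:exponent}, a simply laced Coxeter group fails the hull property if its diagram has an induced cycle of length at least four, or a vertex with four pairwise nonadjacent neighbors. In the other direction, (\ref{eq:strong}) holds up to a constant in every group of rank three, in every group whose diagram is a complete graph, and in every word-hyperbolic Coxeter group.
\end{ex}

\begin{ex}
Let $W$ be irreducible affine, and give each alcove volume one. Integrating Theorem~\ref{thm:linear} over the points $p$ of the fundamental alcove shows that the Euclidean convex hull of $\O(u,v) \cup \O(v,w)$ has volume at most $|\conv(u,v)| \cdot |\conv(v,w)|$. In Theorem~\ref{thm:counterexample}, this hull is a triangle of bounded thickness and of volume at most $72n^2$. No wall is parallel to the triangle, which is why the smallest alcoved polytope containing it has volume of order $n^3$.
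\end{ex}

Two exact forms of Conjecture~\ref{conj:hull} are consistent with our results.

\begin{quest}
Does every Coxeter group with $\kappa(W)=1$, and in particular every finite Coxeter group, have the strong hull property?
\end{quest}

\begin{quest}
Does (\ref{eq:strong}) hold in every Coxeter group when $v \in \conv(u,w)$? Equivalently, is $|[\id,xy]_R| \leq |[\id,x]_R| \cdot |[\id,y]_R|$ whenever $\ell(xy)=\ell(x)+\ell(y)$?
\end{quest}

\end{document}
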